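\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Fl}{\mathbf{F}}
\newcommand{\Bl}{\mathbf{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dt}{\partial_t}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{An elementary approach to the Cauchy problem for the periodic fifth-order KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Robert's theorem that the fifth-order KP-I equation
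\[\dt u-\dx^5u-\dx^{-1}\dy^2u+u\dx u=0,\qquad (t,x,y)\in\R\times\T^2,\]
is globally well-posed in its energy space $\E$. It rests on a single integration by parts in time, which treats resonant and nonresonant interactions together. It also gives uniqueness among all solutions that are bounded in $\E$.
\end{abstract}

\section{Introduction}

Kadomtsev and Petviashvili \cite{KP} proposed their equations to describe slow transverse modulations of long nonlinear waves. The KP-II equation can be solved by iteration in $L^2(\T^2)$ \cite{Bourgain}. For KP-I, resonances between low and high frequencies rule this out \cite{MST}, and Ionescu, Kenig and Tataru \cite{IKT} introduced short-time Fourier restriction spaces to reach the energy space on $\R^2$. Their method was carried over to $\T^2$ by Zhang \cite{Zhang} in a Besov space, and recently by Bozgan and Radu \cite{BR} in the energy space.

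This note concerns real solutions of the fifth-order model
\begin{equation}\label{eq}
\dt u-\dx^5u-\dx^{-1}\dy^2u+\tfrac12\dx(u^2)=0,\qquad (t,x,y)\in\R\times\T^2 .
\end{equation}
We take $u$ with zero $x$-mean, that is $\int_\T u\,dx=0$, which gives a meaning to $\dx^{-1}$. A constant mean $c$ is restored by passing to $c+u(t,x-ct,y)$. The mass and the energy
\[\mathcal M(u)=\int_{\T^2}u^2,\qquad
\mathcal E(u)=\int_{\T^2}\Big\{(\dx^2u)^2+(\dx^{-1}\dy u)^2-\frac13u^3\Big\}\]
are formally conserved, and they lead to the space
\[\E=\Big\{f\in L^2(\T^2):\ \int_\T f\,dx=0,\quad
\|f\|_\E^2:=\|\dx^2f\|_{L^2}^2+\|\dx^{-1}\dy f\|_{L^2}^2<\infty\Big\}.\]

Regular local solutions of \eqref{eq} go back to I\'orio and Nunes \cite{IN}. Global well-posedness in the energy space is due to Saut and Tzvetkov \cite{ST00,ST01} on $\R^2$ and $\T\times\R$, and to Ionescu and Kenig \cite{IK} on $\R\times\T$. On $\T^2$ the usual bilinear estimate in Bourgain spaces is false \cite{ST01}, and the problem was solved by Robert \cite{Robert} with the method of \cite{IKT}. Kinoshita, Sanwal and Schippa \cite[Section 1]{KSS} indicate how the same method covers general dispersion of order higher than three. We give a new proof of Robert's theorem, which consists of parts (a) and (b) below. To our knowledge, part (c) is new.

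\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Each $u_0\in\E^\infty$ is the initial value of exactly one solution $u\in\Cc(\R,\E^\infty)$ of \eqref{eq}. For all $T>0$ and all real $\sigma\ge2$,
\begin{equation}\label{high}
\sup_{|t|\le T}\|u(t)\|_{\E^\sigma}\le C(T,\sigma,\|u_0\|_{\E^\sigma}).
\end{equation}
\item[(b)] For every $T>0$, each $u_0\in\E$ is the initial value of exactly one solution of \eqref{eq} in
\[\Cc([-T,T],\E)\cap\Fl(T)\cap\Bl(T).\]
The resulting flow $\Phi:\E\to\Cc(\R,\E)$ is continuous and conserves $\mathcal M$ and $\mathcal E$.
\item[(c)] If $u,v$ are distributional solutions of \eqref{eq} of norm at most $R$ in $L^\infty([-T,T],\E)$, then
\begin{equation}\label{lip}
\sup_{|t|\le T}\|u(t)-v(t)\|_{L^2}\le C(T,R)\|u(0)-v(0)\|_{L^2}.
\end{equation}
In particular, uniqueness holds in $L^\infty([-T,T],\E)$.
\end{enumerate}
\end{theorem}

The spaces $\E^\sigma$, $\Fl(T)$ and $\Bl(T)$ are recalled in Section~\ref{spaces}. The last two play no role in the construction of the flow. We check at the very end that the solution belongs to them.

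The idea is as follows. The time derivative of a quadratic energy is a sum of cubic terms, each oscillating at a frequency $\Omega$ which may vanish. We integrate by parts in time, dividing by $\kappa m_{\max}^2+i\Omega$ in place of $i\Omega$. Here $m_{\max}$ is the largest of the three $x$-frequencies and $\kappa$ is a large constant. One application of the Cauchy--Schwarz inequality bounds all the resulting terms at fixed time, and Gronwall's lemma concludes. This replaces the dyadic convolution estimates, the short-time bilinear and energy estimates, and the bootstrap of \cite{Robert}. We need no Strichartz estimate and no earlier local theory.

Several ingredients are borrowed. The scale $m_{\max}^2$, and the fact that $\Omega$ varies at this rate in the transverse frequency near its zeros, come from \cite{ST01,Robert}. Lemma~\ref{res} is a global form of that fact. Integration by parts in time is the normal form method \cite{Shatah}, used for unconditional uniqueness in \cite{BIT,KO,Kishimoto} and for correcting energies in \cite{CKSTT,Kwon}. Damping a small denominator is an old device of averaging theory \cite{BM}. The closest uniqueness results for KP equations are those of Guo and Molinet \cite{GM} (third order) and Patterson \cite{Patterson} (fifth order). Both are on $\R^2$, and use Strichartz estimates and Bourgain norms on short intervals. Finally, we deduce the conservation of energy and the continuity of the flow from \eqref{lip} by a classical time reversal argument, as Bozgan and Radu \cite{BR} do for the third-order equation. Their $L^2$ estimate is proved in short-time spaces.

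Section~\ref{spaces} contains the definitions and some elementary inequalities. The integration by parts is carried out in Section~\ref{tri} and applied in Section~\ref{energy}. Theorem~\ref{main} is proved in Section~\ref{final}.

\paragraph*{Notations}
The torus $\T=\R/2\pi\Z$ carries its normalized measure, and functions on $\T^2$ are real-valued. Their Fourier coefficients are $\wh f(k)$, with $k=(m,n)$. We put $\Z^2_*=\{k\in\Z^2:m\ne0\}$ and
\[\|f\|_s=\big\||m|^s\wh f\,\big\|_{\ell^2(\Z^2_*)},\qquad s\in\R.\]
This ignores the modes $m=0$, and $\|f\|_0=\|f\|_{L^2}$ if $f$ has zero $x$-mean. We write
\[\Lc=\dt-\dx^5-\dx^{-1}\dy^2,\qquad \omega(k)=m^5+\frac{n^2}{m},\]
so that $\wh{\Lc f}=(\dt-i\omega)\wh f$. The projection on the modes $1\le|m|\le J$, $|n|\le J$ is $\Pi_J$, and $V_J$ is its range. The letters $K,M,N$ denote elements of $\{1,2,4,\dots\}$. Constants implicit in $\lesssim$ may depend on the regularity exponents. Constants $C(\cdots)$ are nondecreasing in the times and norms on which they depend. No constant depends on $J$.

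\section{Function spaces and first properties}\label{spaces}

\subsection{Definitions}

Let $p(k)=(1+n^2/m^6)^{1/2}$. For $\sigma\ge2$, the space $\E^\sigma$ consists of the functions with zero $x$-mean such that
\[\|f\|_{\E^\sigma}^2:=\big\||m|^\sigma p\wh f\,\big\|_{\ell^2(\Z^2_*)}^2=\|f\|_\sigma^2+\|\dy f\|_{\sigma-3}^2<\infty .\]
Thus $\E^2=\E$. We set $\E^\infty=\bigcap_{\sigma\geq2}\E^\sigma$.

Fix a smooth $\chi:\R\to[0,1]$, supported in $[-8/5,8/5]$ and equal to $1$ on $[-5/4,5/4]$. Let $\eta_1=\chi$, and $\eta_K(\tau)=\chi(\tau/K)-\chi(2\tau/K)$ for $K>1$. Let $P_M$ be the projection on $5M/8\le|m|\le8M/5$. The space-time Fourier transform is $\mathcal Fg(\tau,k)=\int e^{it\tau}\wh g(t,k)\,dt$, so that free waves live on $\tau+\omega=0$. For $g=P_Mg\in\Cc(\R,\E)$, put
\[\|g\|_{F_M}=\sup_{t_0\in\R}\sum_KK^{1/2}\big\|\eta_K(\tau+\omega)\,p\,\mathcal F\{\chi(M^2(t-t_0))g\}\big\|_{L^2_\tau\ell^2_k}.\]
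The $F_M(T)$ norm of a function on $[-T,T]$ is the infimum of the $F_M$ norms of its extensions. Then $\Fl(T)$ and $\Bl(T)$ are the subspaces of $\Cc([-T,T],\E)$ defined by the norms
\[\|u\|_{\Fl(T)}^2=\sum_MM^4\|P_Mu\|_{F_M(T)}^2,\qquad
\|u\|_{\Bl(T)}^2=\sum_M\sup_{|t|\le T}\|P_Mu(t)\|_\E^2 .\]
Since $|m|\geq1$, all these norms are equivalent to those of \cite{Robert}.

\subsection{Basic properties}

\begin{lemma}\label{products}
Let $\sigma\ge2$, $a\in\E^\sigma$, and let $w\in L^2$ have zero $x$-mean. Then
\begin{align}
\|aw\|_{s-1}&\lesssim\|a\|_{\E^\sigma}\|w\|_s, && s\in\{-\tfrac12,\,0,\,\sigma-1\},\label{p1}\\
\|a^2\|_r&\lesssim\|a\|_\E\|a\|_{r+3/4}, && r\ge0.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
Set $\alpha_m=\|\wh a(m,\cdot)\|_{\ell^1}$ and $\beta_m=\|\wh w(m,\cdot)\|_{\ell^2}$. Young's inequality in $n$ gives $\|\wh{aw}(m,\cdot)\|_{\ell^2}\le(\alpha*\beta)_m$. Since $\sum_np(m,n)^{-2}\lesssim|m|^3$, the Cauchy--Schwarz inequality gives
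\[\big\||m|^{\sigma-3/2}\alpha\big\|_{\ell^2}\lesssim\|a\|_{\E^\sigma}.\]
Below, $m=m_1+m_2$ and all three integers are nonzero.

If $s\in\{-1/2,0\}$, we use $|m_2|\le2|m||m_1|$ to obtain
\[|m|^s(\alpha*\beta)_m\lesssim\sum_{m_1}|m_1|^{-s}\alpha_{m_1}|m_2|^s\beta_{m_2}\lesssim\|a\|_\E\|w\|_s .\]
This proves \eqref{p1} because $1/|m|$ is square summable. If $s=\sigma-1$, we use $|m|\le2|m_1||m_2|$ to obtain
\[\|aw\|_{\sigma-2}\lesssim\big\||m|^{\sigma-2}\alpha\big\|_{\ell^2}\big\||m|^{\sigma-2}\beta\big\|_{\ell^1}\lesssim\|a\|_{\E^\sigma}\|w\|_{\sigma-1}.\]
When $w=a$, symmetry allows us to keep only $|m_1|\le|m_2|$ in $|\wh a|*|\wh a|$, at the cost of a factor $2$. Then $|m|\le2|m_2|$, so $\|a^2\|_r\lesssim\|\alpha\|_{\ell^2}\||m|^r\beta\|_{\ell^1}$. This implies \eqref{p2}.
\end{proof}

For $f,g\in\E$, estimate \eqref{p1} with $\sigma=2$, $s=1$ gives
\begin{equation}\label{cubic}
\Big|\int(f^3-g^3)\Big|\le\|f-g\|_0\|f^2+fg+g^2\|_0\lesssim\|f-g\|_0\big(\|f\|_\E^2+\|g\|_\E^2\big).
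\end{equation}
It also gives $|\int f^3|\lesssim\|f\|_0\|f\|_\E\|f\|_1\le\|f\|_0^{3/2}\|f\|_\E^{3/2}$. Since $\mathcal E(f)=\|f\|_\E^2-\frac13\int f^3$, it follows that
\begin{equation}\label{coercive}
\|f\|_\E^2\le2\mathcal E(f)+C\mathcal M(f)^3 .
\end{equation}
From $m^4+n^2/m^2\ge\max(m^4,|n|^{4/3})$ we get
\begin{equation}\label{tail}
\|f-\Pi_Jf\|_0\le J^{-2/3}\|f\|_\E .
\end{equation}

From now on $I=[-T,T]$. A function is called \emph{admissible} if it is bounded from $I$ to $\E$ and each of its Fourier coefficients is $\Cc^1$ in time. Every distributional solution $u\in L^\infty(I,\E)$ of \eqref{eq} is admissible, after a change on a null set of times. Indeed, the equation means that
\begin{equation}\label{ode}
\dt\wh u=i\omega\wh u-\tfrac{im}2\wh{u^2}\qquad\text{on }\Z^2_*,
\end{equation}
so the coefficients have Lipschitz representatives. By Fatou's lemma the bound in $\E$ then holds at every time. By \eqref{tail} we have $u\in\Cc(I,L^2)$, so the right-hand side of \eqref{ode} is continuous. We always use this representative.

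\subsection{Linear estimate}\label{linear}

This subsection is needed only in Subsection~\ref{class}. Let $f$ be a function on $I\times\T^2$ with zero $x$-mean and $\Cc^1$ Fourier coefficients. Let $\widetilde f$ be its extension to all times by the solutions of $\Lc\widetilde f=0$ issued from $f(\pm T)$. We define three seminorms:
\begin{gather*}
A_M(f)=\sup_I\|P_Mf\|_0,\qquad D_M(f)=M^{-2}\sup_I\|P_M\Lc f\|_0,\\
Y_M(f)=A_M(f)+\sup_{t_0\in\R}\sum_KK^{1/2}\big\|\eta_K(\tau+\omega)\mathcal F\{\chi(M^2(t-t_0))P_M\widetilde f\}\big\|_{L^2_\tau\ell^2_k}.
\end{gather*}
As $p\le1+|n|/|m|^3$, every admissible $u\in\Cc(I,\E)$ satisfies
\begin{equation}\label{FB}
\|u\|_{\Fl(T)}^2+\|u\|_{\Bl(T)}^2\lesssim\sum_MM^4Y_M(u)^2+\sum_MM^{-2}Y_M(\dy u)^2 .
\end{equation}

\begin{lemma}\label{lin}
We have $Y_M(f)\lesssim A_M(f)+\big(A_M(f)D_M(f)\big)^{1/2}$.
\end{lemma}

\begin{proof}
Write $A=A_M(f)$, $D=D_M(f)$ and $g=\chi(M^2(t-t_0))P_M\widetilde f$. In $L^2(\R\times\T^2)$ we have $\|g\|\lesssim M^{-1}A$ and $\|\Lc g\|\lesssim M(A+D)$. By Plancherel's theorem,
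\[\|\eta_K(\tau+\omega)\mathcal Fg\|_{L^2_\tau\ell^2_k}\lesssim\min\big(M^{-1}A,\ K^{-1}M(A+D)\big).\]
For $K=1$ the minimum is the first entry, so no support condition is needed there. Multiplying by $K^{1/2}$ and summing gives $O\big(A^{1/2}(A+D)^{1/2}\big)$.
\end{proof}

\section{Trilinear estimates}\label{tri}

Let $\Gamma$ be the set of $(k_1,k_2,k_3)\in(\Z^2_*)^3$ with $k_1+k_2+k_3=0$, where $k_j=(m_j,n_j)$. On $\Gamma$, let $m_{\min}$ and $m_{\max}$ be the smallest and the largest of the $|m_j|$. The resonance function is
\[\Omega=\omega(k_1)+\omega(k_2)+\omega(k_3).\]

\begin{lemma}\label{res}
There is an absolute constant $C_0\ge1$ with the following property. If $\kappa\ge1$, $\lambda=\kappa m_{\max}^2$, and $\phi_1,\phi_2,\phi_3\in\ell^2(\Z^2_*)$ are nonnegative, then
\[\sum_\Gamma\frac{\lambda}{|\lambda+i\Omega|}\,\frac{\phi_1(k_1)\phi_2(k_2)\phi_3(k_3)}{m_{\min}}\le C_0\,\kappa^{1/2}\prod_{j=1}^3\|\phi_j\|_{\ell^2}.\]
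\end{lemma}

\begin{proof}
By symmetry we may restrict all sums to $|m_1|\le|m_2|\le|m_3|$. Put
\[d=m_3n_1-m_1n_3,\qquad \rho=|m_1m_2m_3|\big(\tfrac52(m_1^2+m_2^2+m_3^2)\big)^{1/2}.\]
On $\Gamma$ we have the identities
\[\sum_jm_j^5=\frac52m_1m_2m_3\sum_jm_j^2=\frac{\rho^2}{m_1m_2m_3},\qquad
\sum_j\frac{n_j^2}{m_j}=-\frac{d^2}{m_1m_2m_3}.\]
Therefore
\[|\Omega|=\frac{\rho+|d|}{|m_1m_2m_3|}\,\big|\rho-|d|\big|\ge|m_3|\,\big|\rho-|d|\big|=m_3^2\min_\pm|n_1-\nu_\pm|,\]
where $\nu_\pm=(m_1n_3\pm\rho)/m_3$ depend only on $k_3$ and $m_1$. As $\lambda=\kappa m_3^2$, we obtain for each fixed $k_3$
\[\sum_{k_1}\frac1{m_1^2}\,\frac{\lambda^2}{\lambda^2+\Omega^2}
\le\sum_{m_1\ne0,-m_3}\frac1{m_1^2}\sum_\pm\sum_{n_1\in\Z}\frac{\kappa^2}{\kappa^2+(n_1-\nu_\pm)^2}\lesssim\kappa,\]
because the innermost sum is at most $1+\pi\kappa$. By the Cauchy--Schwarz inequality, the square of the sum to be estimated is at most
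\[\Big(\sum\frac{\lambda^2\,\phi_3(k_3)^2}{m_1^2(\lambda^2+\Omega^2)}\Big)\Big(\sum\phi_1(k_1)^2\phi_2(k_2)^2\Big)\lesssim\kappa\prod_j\|\phi_j\|_{\ell^2}^2.\qedhere\]
\end{proof}

At each time we set
\[[f]_s=\|f\|_s+\|\Lc f\|_{s-2}.\]
All our energy estimates follow from the next statement. Its point is that $\Lc f$ is allowed to be two derivatives rougher than $f$.

\begin{proposition}\label{key}
Let $f_1,f_2,f_3$ be admissible, $s_1,s_2,s_3\in\R$, $\Lambda\ge1$ and $q:\Gamma\to\mathbb C$. Let $h:I\to[0,\infty)$ be continuous and satisfy
\begin{equation}\label{hid}
h(t)-h(0)=\sum_\Gamma q\int_0^t\wh{f_1}(k_1)\wh{f_2}(k_2)\wh{f_3}(k_3)\,dt',
\end{equation}
the series being absolutely convergent. Assume that
\begin{equation}\label{hyp}
|q|\le\Lambda\frac{|m_1|^{s_1}|m_2|^{s_2}|m_3|^{s_3}}{m_{\min}}\quad\text{on }\Gamma,\qquad
\prod_{j=1}^3[f_j]_{s_j}\le\Lambda h\quad\text{on }I.
\end{equation}
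Then $h(t)\le3e^{\kappa|t|}h(0)$ on $I$, where $\kappa=4C_0^2\Lambda^4$.
\end{proposition}

\begin{proof}
Let $Q=\wh{f_1}(k_1)\wh{f_2}(k_2)\wh{f_3}(k_3)$. Then $\dt Q=i\Omega Q+G$, where $G$ is the sum of the three products obtained from $Q$ by replacing one $f_j$ with $\Lc f_j$. With $\lambda=\kappa m_{\max}^2$, this can be written as
\begin{equation}\label{ibp}
Q=\dt\frac{Q}{\lambda+i\Omega}+\frac{\lambda Q-G}{\lambda+i\Omega}.
\end{equation}
Accordingly, define
\[b=\operatorname{Re}\sum_\Gamma\frac{qQ}{\lambda+i\Omega},\qquad
\mathcal R=\operatorname{Re}\sum_\Gamma q\,\frac{\lambda Q-G}{\lambda+i\Omega}.\]
Let $\phi_j=|m|^{s_j}\big(|\wh{f_j}|+m^{-2}|\wh{\Lc f_j}|\big)$, so that $\|\phi_j\|_{\ell^2}\le[f_j]_{s_j}$. Since $\lambda\ge m_j^2$ for each $j$,
\[|q|\Big(|Q|+\frac{|G|}\lambda\Big)\le\Lambda\frac{\phi_1(k_1)\phi_2(k_2)\phi_3(k_3)}{m_{\min}}.\]
We apply Lemma~\ref{res}, using also $\lambda\ge\kappa$ in the case of $b$. Both series converge absolutely, and
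\[|b|\le C_0\Lambda^2\kappa^{-1/2}h=\frac h2,\qquad
|\mathcal R|\le C_0\Lambda^2\kappa^{1/2}h=\frac{\kappa h}2 .\]
These bounds hold with absolute values inside the sums. We may therefore insert \eqref{ibp} in \eqref{hid} and use Fubini's theorem. The corrected energy $g=h-b$ then satisfies
\[g(t)-g(0)=\int_0^t\mathcal R\,dt',\qquad \frac h2\le g\le\frac{3h}2,\qquad|\mathcal R|\le\kappa g .\]
Gronwall's lemma gives $g(t)\le e^{\kappa|t|}g(0)$, which implies the claim.
\end{proof}

\section{Energy estimates}\label{energy}

We begin with the linear equation satisfied by differences and by derivatives of solutions.

\begin{proposition}\label{linearized}
Let $\sigma\ge2$, and let $a,w$ be admissible, with
\begin{equation}\label{coef}
\|a\|_{\E^\sigma}+\|\Lc a\|_{\sigma-2}\le R\quad\text{on }I.
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\Lc w=-\dx(aw)$ and $s=0$;
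\item[(ii)] $w$ takes values in $V_J$, $\Lc w=-\Pi_J\dx(aw)$ and $s=\sigma-1$.
\end{enumerate}
Then $\|w(t)\|_s\le C(T,\sigma,R)\|w(t')\|_s$ for all $t,t'\in I$.
\end{proposition}

\begin{proof}
The choice of the initial time plays no role in Proposition~\ref{key}, so we write the proof for $t'=0$. Let $\psi(m)=m|m|^{2s}$. We differentiate $|m|^{2s}|\wh w(k)|^2$, put $k_3=-k$, sum over $k$ and symmetrize in $k_2,k_3$. The result is
\begin{equation}\label{eid}
\|w(t)\|_s^2-\|w(0)\|_s^2=\sum_\Gamma i\big(\psi(m_2)+\psi(m_3)\big)\int_0^t\wh a(k_1)\wh w(k_2)\wh w(k_3)\,dt'.
\end{equation}
In case (ii) all sums are finite. In case (i) they converge absolutely. Indeed, \eqref{p1} applied to the functions with Fourier coefficients $|\wh a|$ and $|\wh w|$ gives
\[\sum_\Gamma|m_3||\wh a(k_1)\wh w(k_2)\wh w(k_3)|\lesssim\|a\|_\E\|w\|_1^2 .\]

Let us check \eqref{hyp} for $h=\|w\|_s^2$ and $(s_1,s_2,s_3)=(\sigma,s,s)$. By symmetry, suppose that $|m_2|\le|m_3|$. As $\psi$ is odd, the mean value theorem gives
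\begin{equation}\label{mvt}
|\psi(m_2)+\psi(m_3)|\le(2s+1)|m_1||m_3|^{2s}.
\end{equation}
Moreover $|m_3|/|m_2|\le1+|m_1|/|m_2|\le2|m_1|/m_{\min}$. Since $s\le\sigma-1$ and $\sigma-1\ge1$,
\[|m_1||m_3|^{2s}\le|m_1||m_2m_3|^s\Big(\frac{2|m_1|}{m_{\min}}\Big)^{\sigma-1}\lesssim\frac{|m_1|^\sigma|m_2|^s|m_3|^s}{m_{\min}}.\]
This is the first condition. For the second, we have $[a]_\sigma\le R$, and \eqref{p1} gives
\[[w]_s\le\|w\|_s+\|aw\|_{s-1}\lesssim(1+R)\|w\|_s .\]
Proposition~\ref{key} now applies.
\end{proof}

The norm of $\E$ involves $\|\dy u\|_{-1}$, so negative exponents are needed as well. They follow from the invariance of the symplectic form.

\begin{corollary}\label{range}
In case (ii), the conclusion of Proposition~\ref{linearized} holds for every $s\in[-\sigma,\sigma-1]$.
\end{corollary}

\begin{proof}
The equation is the linear differential equation $\dt w=\dx Hw$ on $V_J$, where $H(t)w=\dx^4w+\dx^{-2}\dy^2w-\Pi_J(aw)$ is symmetric in $L^2$. For any two solutions $w,z$,
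\[\frac d{dt}\int w\,\dx^{-1}z=-\int(Hw)z+\int w\,Hz=0 .\]
We may prescribe $z(t)\in V_J$ freely. If $\|z(t)\|_{\sigma-1}\le1$, then Proposition~\ref{linearized} yields
\[\Big|\int w(t)\,\dx^{-1}z(t)\Big|\le\|w(t')\|_{-\sigma}\|z(t')\|_{\sigma-1}\le C(T,\sigma,R)\|w(t')\|_{-\sigma}.\]
The supremum of the left-hand side over such $z(t)$ is $\|w(t)\|_{-\sigma}$. Thus the linear map $w(t')\mapsto w(t)$ has norm at most $C(T,\sigma,R)$ for $s=-\sigma$ and for $s=\sigma-1$. By interpolation of weighted $\ell^2$ spaces \cite[Chapter 5]{BL}, the same bound holds for all $s$ in between.
\end{proof}

We next consider the truncated equation
\begin{equation}\label{gal}
\Lc u=-\tfrac12\Pi_J\dx(u^2),\qquad u(t)\in V_J .
\end{equation}
By \eqref{p2}, solutions of \eqref{eq} and of \eqref{gal} satisfy
\begin{equation}\label{Lu}
\|\Lc u\|_{\sigma-2}\le\|u^2\|_{\sigma-1}\lesssim\|u\|_\E\|u\|_\sigma,\qquad\sigma\ge2 .
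\end{equation}
Hence a solution which is bounded in $\E^\sigma$ also obeys a bound of the form \eqref{coef}.

\begin{proposition}\label{tame}
Let $\sigma\ge2$, and let $u$ solve \eqref{gal} with $\|u\|_\E\le R$ on $I$. Then $\|u(t)\|_\sigma\le C(T,\sigma,R)\|u(0)\|_\sigma$ on $I$.
\end{proposition}

\begin{proof}
Identity \eqref{eid} holds with $w=u$, $a=u/2$ and $s=\sigma$. After full symmetrization it takes the form \eqref{hid}, with $h=\|u\|_\sigma^2$, $f_1=f_2=f_3=u$ and
\[q=\tfrac i3\big(\psi(m_1)+\psi(m_2)+\psi(m_3)\big).\]
By symmetry again, we can restrict the sum to $|m_1|\le|m_2|\le|m_3|$ after multiplying $q$ by a multiplicity which is at most $6$. In this region $|m_3|\le2|m_2|$, so \eqref{mvt} gives
\[|q|\lesssim|m_1||m_3|^{2\sigma}\lesssim\frac{|m_1|^2|m_2|^\sigma|m_3|^\sigma}{m_{\min}}.\]
By \eqref{Lu}, $[u]_2[u]_\sigma^2\le C(\sigma,R)h$. We conclude by Proposition~\ref{key} with $(s_1,s_2,s_3)=(2,\sigma,\sigma)$.
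\end{proof}

\section{Proof of Theorem~\ref{main}}\label{final}

\subsection{Global bounds for smooth approximations}

Let $u_0\in\E$, and let $u_J$ solve the ordinary differential equation \eqref{gal} with $u_J(0)=\Pi_Ju_0$. This equation reads $\dt u_J=\dx W$, where
\[W=\dx^4u_J+\dx^{-2}\dy^2u_J-\tfrac12\Pi_J(u_J^2).\]
Hence $\frac d{dt}\mathcal E(u_J)=2\int W\dx W=0$. Also $\frac d{dt}\mathcal M(u_J)=-\int u_J\dx(u_J^2)=0$. By \eqref{cubic} and \eqref{coercive}, $u_J$ is global and
\begin{equation}\label{b1}
\sup_{t\in\R}\|u_J(t)\|_\E\le C(\|u_0\|_\E).
\end{equation}
If $u_0\in\E^\sigma$, Proposition~\ref{tame} gives
\begin{equation}\label{b2}
\sup_I\|u_J\|_\sigma\le C(T,\sigma,\|u_0\|_\E)\|u_0\|_\sigma .
\end{equation}
We claim that moreover
\begin{equation}\label{b3}
\sup_I\|u_J\|_{\E^\sigma}\le C(T,\sigma,\|u_0\|_{\E^\sigma}).
\end{equation}
For $\sigma=2$ this is \eqref{b1}. For $\sigma>2$ we may assume by induction that it holds with $\sigma'=\max(2,\sigma-2)$ in place of $\sigma$. The function $w=\dy u_J$ solves
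\begin{equation}\label{dyu}
\Lc w=-\Pi_J\dx(u_Jw),\qquad w(t)\in V_J,
\end{equation}
and $\sigma-3\in[-\sigma',\sigma'-1]$. So \eqref{Lu} and Corollary~\ref{range}, both used with $\sigma'$, bound $\|\dy u_J\|_{\sigma-3}$ on $I$. Together with \eqref{b2}, this proves \eqref{b3}.

\subsection{Uniqueness}

Let $u,v$ be as in part (c). Then $w=u-v$ and $a=(u+v)/2$ are admissible, and $\Lc w=-\dx(aw)$. By \eqref{Lu}, we have $\|a\|_\E+\|\Lc a\|_0\lesssim R+R^2$. Case (i) of Proposition~\ref{linearized}, with $\sigma=2$, gives \eqref{lip}. This proves (c), and with it the uniqueness statements in (a) and (b).

\subsection{Existence and continuity of the flow}

By \eqref{gal} and \eqref{b1}, for each $k$ the functions $\wh{u_J}(\cdot,k)$ are bounded and Lipschitz on $\R$, uniformly in $J$. The Arzel\`a--Ascoli theorem, a diagonal extraction and \eqref{tail} give a subsequence which converges in $\Cc([-T,T],L^2)$ for every $T$. Its limit $u$ satisfies \eqref{ode} and $u(0)=u_0$. By Fatou's lemma it inherits the bounds \eqref{b1}, \eqref{b2} and \eqref{b3}. We set $\Phi(u_0)=u$.

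The mass of $u$ is conserved, because the convergence is strong in $L^2$. Fatou's lemma and \eqref{cubic} give $\mathcal E(u(t))\le\mathcal E(u_0)$ for all $t\in\R$. By uniqueness, $\Phi(u(t))=u(t+\cdot)$. The same inequality for this solution, at time $-t$, reads $\mathcal E(u_0)\le\mathcal E(u(t))$. So the energy is conserved too.

Now let $u_{0,j}\to u_0$ in $\E$ and $t_j\to t$. Put $f_j=\Phi(u_{0,j})(t_j)$ and $f=\Phi(u_0)(t)$. The sequence $(f_j)$ is bounded in $\E$. It tends to $f$ in $L^2$, by \eqref{lip} and the continuity of $u$ in $L^2$. Hence it tends to $f$ weakly in $\E$. By conservation of energy and \eqref{cubic},
\[\|f_j\|_\E^2=\mathcal E(u_{0,j})+\frac13\int f_j^3\longrightarrow\mathcal E(u_0)+\frac13\int f^3=\|f\|_\E^2,\]
so the convergence is strong. Thus $(t,u_0)\mapsto\Phi(u_0)(t)$ is continuous from $\R\times\E$ to $\E$. It follows that $\Phi$ maps $\E$ continuously into $\Cc(\R,\E)$, with the topology of uniform convergence on compact intervals.

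If $u_0\in\E^\infty$, then \eqref{high} is the limit of \eqref{b3}. Continuity in time with values in $\E^\sigma$ follows from continuity in $\E$ and the inequality $\|f\|_{\E^\sigma}^2\le\|f\|_\E\|f\|_{\E^{2\sigma-2}}$. This proves (a).

\subsection{The solution belongs to $\Fl(T)\cap\Bl(T)$}\label{class}

To finish the proof of (b), we show that both sums in \eqref{FB} are finite for $u=\Phi(u_0)$. We split the data by frequency, in the manner of Bona and Smith \cite{BS}. Implicit constants may now depend on $T$ and $\|u_0\|_\E$.

\medskip\noindent\textbf{The first sum.}
By Lemma~\ref{lin}, $Y_M(u)\lesssim A_M(u)+D_M(u)$. Estimate \eqref{p2} gives
\[M^2D_M(u)\lesssim M^{-1/4}\sup_I\|u^2\|_{5/4}\lesssim M^{-1/4},\]
which is square summable over dyadic $M$. Let $u_0^M$ be the part of $u_0$ with $|m|\le M$. We estimate $u-\Phi(u_0^M)$ by \eqref{lip}, and $P_M\Phi(u_0^M)$ by \eqref{b2} with $\sigma=3$. This gives
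\[A_M(u)\lesssim\|u_0-u_0^M\|_0+M^{-3}\|u_0^M\|_3 .\]
Consequently
\[\sum_MM^4A_M(u)^2\lesssim\sum_{k\in\Z^2_*}|\wh{u_0}(k)|^2\Big(\sum_{M<|m|}M^4+\sum_{M\ge|m|}\frac{m^6}{M^2}\Big)\lesssim\|u_0\|_2^2 .\]

\medskip\noindent\textbf{The second sum.}
Write $\dy u_J=\sum_Nw_N$, where $w_N$ solves the linear equation \eqref{dyu} and $w_N(0)$ is the part of $\dy\Pi_Ju_0$ with $N\le|m|<2N$. The numbers $c_N=\|w_N(0)\|_{-1}$ satisfy $\sum_Nc_N^2\le\|u_0\|_\E^2$. Corollary~\ref{range} with $\sigma=2$ gives
\[\sup_I\|w_N\|_s\lesssim N^{s+1}c_N,\qquad-2\le s\le1 .\]
Taking $s=0$ and $s=-2$, we find
\[M^{-1}A_M(w_N)\lesssim\min(N/M,M/N)\,c_N .\]
Taking $s=-1/2$ and using \eqref{p1}, we find
\[M^{-1}D_M(w_N)\lesssim M^{-1/2}\sup_I\|u_Jw_N\|_{-3/2}\lesssim(N/M)^{1/2}c_N .\]
We apply Lemma~\ref{lin} to each $w_N$ and sum over $N$:
\[M^{-1}Y_M(\dy u_J)\lesssim\sum_N\min(N/M,M/N)^{1/4}c_N .\]
By Young's inequality for sequences, $\sum_MM^{-2}Y_M(\dy u_J)^2\lesssim1$ uniformly in $J$.

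Along the subsequence defining $u$, each Fourier coefficient of the extension $\widetilde{\dy u_J}$ converges uniformly on $\R$ to that of $\widetilde{\dy u}$. The space-time Fourier transforms in the definition of $Y_M$ therefore converge pointwise, for each $t_0$. Fatou's lemma gives first $Y_M(\dy u)\le\liminf_JY_M(\dy u_J)$, and then $\sum_MM^{-2}Y_M(\dy u)^2<\infty$. The proof of Theorem~\ref{main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{BIT} A.~V. Babin, A.~A. Ilyin, and E.~S. Titi. On the regularization mechanism for the periodic Korteweg--de Vries equation. \emph{Comm. Pure Appl. Math.}, 64:591--648, 2011.

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om. \emph{Interpolation Spaces. An Introduction}. Springer, 1976.

\bibitem{BM} N.~N. Bogoliubov and Y.~A. Mitropolsky. \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations}. Gordon and Breach, 1961.

\bibitem{BS} J.~L. Bona and R.~Smith. The initial-value problem for the Korteweg--de Vries equation. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 278:555--601, 1975.

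\bibitem{Bourgain} J.~Bourgain. On the Cauchy problem for the Kadomtsev--Petviashvili equation. \emph{Geom. Funct. Anal.}, 3:315--341, 1993.

\bibitem{BR} F.~Bozgan and A.~F. Radu. Global well-posedness of KP-I on $\T^2$ in the energy space. arXiv:2612.48744.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Sharp global well-posedness for KdV and modified KdV on $\R$ and $\T$. \emph{J. Amer. Math. Soc.}, 16:705--749, 2003.

\bibitem{GM} Z.~Guo and L.~Molinet. On the well-posedness of the KP-I equation. arXiv:2404.12364.

\bibitem{IK} A.~D. Ionescu and C.~E. Kenig. Local and global wellposedness of periodic KP-I equations. In \emph{Mathematical Aspects of Nonlinear Dispersive Equations}. Princeton University Press, 2007.

\bibitem{IKT} A.~D. Ionescu, C.~E. Kenig, and D.~Tataru. Global well-posedness of the KP-I initial-value problem in the energy space. \emph{Invent. Math.}, 173:265--304, 2008.

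\bibitem{IN} R.~J. I\'orio and W.~V.~L. Nunes. On equations of KP-type. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 128:725--743, 1998.

\bibitem{KP} B.~B. Kadomtsev and V.~I. Petviashvili. On the stability of solitary waves in weakly dispersing media. \emph{Soviet Physics Doklady}, 15:539--541, 1970.

\bibitem{KSS} S.~Kinoshita, A.~Sanwal, and R.~Schippa. Improved well-posedness for quasilinear and sharp local well-posedness for semilinear KP-I equations. arXiv:2408.16348.

\bibitem{Kishimoto} N.~Kishimoto. Unconditional uniqueness of solutions for nonlinear dispersive equations. arXiv:1911.04349.

\bibitem{Kwon} S.~Kwon. On the fifth-order KdV equation: local well-posedness and lack of uniform continuity of the solution map. \emph{J. Differential Equations}, 245:2627--2659, 2008.

\bibitem{KO} S.~Kwon and T.~Oh. On unconditional well-posedness of modified KdV. \emph{Int. Math. Res. Not.}, 2012(15):3509--3534, 2012.

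\bibitem{MST} L.~Molinet, J.-C. Saut, and N.~Tzvetkov. Well-posedness and ill-posedness results for the Kadomtsev--Petviashvili-I equation. \emph{Duke Math. J.}, 115:353--384, 2002.

\bibitem{Patterson} J.~Patterson. Unconditional uniqueness of 5th order KP equations. arXiv:2508.19779.

\bibitem{Robert} T.~Robert. On the Cauchy problem for the periodic fifth-order KP-I equation. \emph{Differential Integral Equations}, 32:679--704, 2019. arXiv:1712.01134.

\bibitem{ST00} J.-C. Saut and N.~Tzvetkov. The Cauchy problem for the fifth order KP equations. \emph{J. Math. Pures Appl.}, 79:307--338, 2000.

\bibitem{ST01} J.-C. Saut and N.~Tzvetkov. On periodic KP-I type equations. \emph{Comm. Math. Phys.}, 221:451--476, 2001.

\bibitem{Shatah} J.~Shatah. Normal forms and quadratic nonlinear Klein--Gordon equations. \emph{Comm. Pure Appl. Math.}, 38:685--696, 1985.

\bibitem{Zhang} Y.~Zhang. Local well-posedness of KP-I initial value problem on torus in the Besov space. \emph{Comm. Partial Differential Equations}, 41:256--281, 2016.

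\end{thebibliography}
\end{document}
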